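\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\delta_S}
\newcommand{\dr}{\delta_R}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of the stability of composite waves]
{A short proof of the stability of composite waves of viscous shock and rarefaction for barotropic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Vasseur and Wang proved that the superposition of a weak viscous shock and a weak rarefaction is time-asymptotically stable for the one-dimensional barotropic Navier-Stokes equations. We give a short proof of their theorem, at full strength, which quotes only local existence. The proof uses $a$-contraction with shifts, with all coefficients frozen at one end state. The $L^2$ estimate then comes down to the positivity of one explicit quadratic form in two variables. All derivative estimates follow from one identity for a linear system with constant coefficients.
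\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, a viscous barotropic gas on the line with specific volume $v>0$ and velocity $u$ obeys
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\mu\left(\dfrac{u_x}{v}\right)_x,
\end{cases}
\qquad t\ge0,\ x\in\R .
\end{equation}
Here $p(v)=Av^{-\gamma}$, and $A,\mu>0$, $\gamma>1$ are constants. We are interested in the large-time behavior of solutions whose initial values $(v_0,u_0)$ tend to constant states $(v_\pm,u_\pm)$ as $x\to\pm\infty$.

\medskip
\noindent{\bf Riemann problem for the inviscid model:}
For $\mu=0$, system \eqref{NS} becomes the Euler system, whose first characteristic speed is $\lambda(v)=-\sqrt{-p'(v)}$. We write $(v_-,u_-)\in R_1(v_m,u_m)$ if $v_-\le v_m$ and $u_-=u_m-\int_{v_m}^{v_-}\lambda$. These two states are then joined by the 1-rarefaction fan $(v^r,u^r)(x/t)$, where
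\begin{equation}\label{fan}
\lambda(v^r(\xi))=\max\big\{\lambda(v_-),\min\{\xi,\lambda(v_m)\}\big\},\qquad
u^r=u_m-\int_{v_m}^{v^r}\lambda .
\end{equation}
We write $(v_m,u_m)\in S_2(v_+,u_+)$ if $v_m<v_+$ and
\[
u_+-u_m=-\sigma(v_+-v_m),\qquad \sigma:=\sqrt{\frac{p(v_m)-p(v_+)}{v_+-v_m}} .
\]
These two states are joined by a 2-shock of speed $\sigma$. The corresponding viscous shock is the traveling wave $(V,U)(x-\sigma t)$ of \eqref{NS}:
\begin{equation}\label{VS}
\begin{gathered}
U'=-\sigma V',\qquad -\sigma U'+p(V)'=\mu\,(U'/V)',\\
(V,U)(-\infty)=(v_m,u_m),\qquad (V,U)(+\infty)=(v_+,u_+).
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Previous time-asymptotic results:}
Stability of a viscous shock under perturbations of zero mass goes back to Matsumura-Nishihara \cite{MN85} and Goodman \cite{G}, who estimated the anti-derivative of the perturbation. For perturbations of nonzero mass, see Mascia-Zumbrun \cite{MZ} and Liu-Zeng \cite{LZ}. Matsumura-Nishihara \cite{MN86,MN92} treated rarefactions by estimating the perturbation itself, and asked whether a shock followed by a rarefaction of the other family is stable as a composite wave. Kang, Vasseur and Wang answered this question as follows. (Strong solutions are defined in Section \ref{sec-local}.)

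\begin{theorem}[Kang-Vasseur-Wang \cite{KVW}]\label{thm:main}
Every state $(v_+,u_+)\in(0,\infty)\times\R$ admits constants $\delta_0,\eps_0>0$ with the following property. Suppose that
\[
(v_m,u_m)\in S_2(v_+,u_+),\quad (v_-,u_-)\in R_1(v_m,u_m),\quad |v_+-v_m|+|v_m-v_-|\le\delta_0,
\]
and that, with $\R_+=(0,\infty)$ and $\R_-=(-\infty,0)$,
\begin{equation}\label{data}
\sum_\pm\Big(\|v_0-v_\pm\|_{L^2(\R_\pm)}+\|u_0-u_\pm\|_{L^2(\R_\pm)}\Big)+\|v_{0x}\|_{L^2(\R)}+\|u_{0x}\|_{L^2(\R)}<\eps_0 .
\end{equation}
Then \eqref{NS} has a unique global strong solution $(v,u)$ with initial value $(v_0,u_0)$. There is a shift $X\in C^1([0,\infty))$ such that the composite wave
\[
(v^*,u^*)(t,x):=(v^r,u^r)(x/t)+(V,U)(x-\sigma t-X(t))-(v_m,u_m)
\]
satisfies
\begin{equation}\label{reg}
\begin{aligned}
&(v-v^*,u-u^*)\in C((0,\infty);H^1(\R)),\\
&u_{xx}-U''(x-\sigma t-X(t))\in L^2(0,\infty;L^2(\R)),
\end{aligned}
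\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\R}\big|(v-v^*,u-u^*)(t,x)\big|=0,\qquad \lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The constant $\eps_0$ does not depend on the wave strengths, and the two strengths need not be comparable. The case $v_-=v_m$ of a single shock is included. The time $t=0$ is excluded in the first line of \eqref{reg} because the fan is discontinuous there.
\end{remark}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

\medskip
\noindent{\bf The method of $a$-contraction with shifts:}
The proof in \cite{KVW} measures the perturbation by the relative entropy of Dafermos \cite{Daf} and DiPerna \cite{DiP}. Following Leger \cite{Leger} and Kang-Vasseur \cite{KV16,KV21}, it moves the shock by a dynamical shift, multiplies the entropy by a monotone weight $a$, and applies a Poincar\'e inequality across the shock layer. The weight has amplitude much larger than the shock strength $\ds$. The main estimate is made in the effective velocity $u-\mu(\ln v)_x$, and two further estimates return to $u$.

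Two later developments are closest to this paper. For a single shock, Han-Kang-Lee \cite{HKL} dispense with the effective velocity. Their weight has amplitude $\sqrt{\ds}$, so they still need a maximization in the pressure perturbation and a separate bound for cubic terms. Meng \cite{Meng} and Kwon-Meng-Vasseur \cite{KMV} use a weight whose amplitude is a large multiple of $\ds$. They treat general systems with positive definite viscosity, a class that does not contain \eqref{NS}.

We keep the shift, the weight and the Poincar\'e inequality of this method. We work with $(v,u)$ as in \cite{HKL}, and take a weight of amplitude $O(\ds)$ as in \cite{Meng,KMV}. Weights of this size already appear, for anti-derivatives, in \cite{G}.

\medskip
\noindent{\bf What is simplified:}
Rescale so that $v_+=\mu=-p'(v_+)=1$, and let $(\phi,\psi)$ be the perturbation of $(v,u)$. There is only one small parameter, and every coefficient is replaced by its value at $v=1$.

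\smallskip
\noindent{\it The $L^2$ estimate.} We take the shift speed to be a constant times the plain average of $\psi-\phi$ over the shock layer. The estimate then reduces to the identity
\begin{equation}\label{form}
\tfrac34\psi^2-\tfrac12\phi^2+2(\phi+\psi)^2=\tfrac16(3\phi+4\psi)^2+\tfrac1{12}\psi^2 .
\end{equation}
On the left, the first term comes from the viscosity through the Poincar\'e inequality, the second from the compression in the shock, and the third from the weight. No maximization, decomposition of the shift functional, or estimate of cubic terms is needed.

\smallskip
\noindent{\it The derivative estimates.} We regard the perturbation equations as the linear system $\phi_t=\psi_x$, $\psi_t=\phi_x+\psi_{xx}$ with a source. For this system,
\[
\frac{d}{dt}\int\Big(\phi_x^2+\tfrac12\psi_x^2-\psi\phi_x\Big)dx+\int(\phi_x^2+\psi_{xx}^2)\,dx=\int\psi_x^2\,dx .
\]
This identity controls $\phi_x$ and $\psi_{xx}$ at once, and the bound on the source also yields the convergence in time. The cross term $\psi\phi_x$ is a classical device; see Kanel' \cite{Kanel} and Kawashima \cite{Kaw}.

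\smallskip
\noindent{\it The waves.} We smooth the fan so that it is exactly constant for $x\ge0$. Its viscous defect and all the wave interactions then form one source term, with one decay rate. The properties of the two waves and the Poincar\'e inequality take a few lines each, and we prove them all.

\medskip
Section \ref{sec-pre} contains the normalization and the facts about the shock. In Section \ref{sec-thm} we state the a priori estimate, Proposition \ref{prop-main}, and deduce Theorem \ref{thm:main} from it. The $L^2$ part of that estimate is proved in Section \ref{sec-L2}, and the rest in Section \ref{sec-H1}.

\section{Preliminaries}\label{sec-pre}

\subsection{Normalization and relative quantities}
Put $c_+=\sqrt{-p'(v_+)}$ and $L=\mu/(c_+v_+)$, and measure $v,u,x,t$ in the units $v_+$, $c_+v_+$, $L$, $L/c_+$. This affects Theorem \ref{thm:main} only through the values of $\delta_0,\eps_0$. It allows us to assume that
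\[
v_+=\mu=1,\qquad p(v)=v^{-\gamma}/\gamma,\qquad\text{so that}\quad p'(1)=-1,\quad p''(1)=\beta:=\gamma+1 .
\]
The wave strengths $\ds:=1-v_m>0$ and $\dr:=v_m-v_-\ge0$ are always small. The letters $c,C$ denote positive constants that depend only on $\gamma$, and $O(g)$ denotes a quantity bounded in absolute value by $C|g|$. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$ and $\|\cdot\|=\|\cdot\|_2$. Integrals without limits are taken in $x$ over $\R$. We will use the inequality $\|f\|_\infty^2\le\|f\|\,\|f_x\|$.

Let $Q'=-p$, and set $f(v|\tv)=f(v)-f(\tv)-f'(\tv)(v-\tv)$ for $f=p,Q$. If $v,\tv=1+O(\eps)$ with $\eps$ small, and $\phi=v-\tv$, then Taylor's formula gives
\begin{equation}\label{taylor}
\begin{gathered}
p(v)-p(\tv)=-(1+O(\eps))\phi,\\
Q(v|\tv)=\big(\tfrac12+O(\eps)\big)\phi^2,\qquad
p(v|\tv)=\big(\tfrac\beta2+O(\eps)\big)\phi^2 .
\end{gathered}
\end{equation}

\subsection{Viscous shock wave}
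A translation of the profile only adds a constant to $X$. We may therefore require $V(0)=(1+v_m)/2$.

\begin{lemma}\label{lem-shock}
Problem \eqref{VS} has exactly one solution with this normalization. It satisfies $v_m<V<1$, $\sigma=1+O(\ds)$, and
\begin{gather}
V'=\big(\tfrac\beta2+O(\ds)\big)(V-v_m)(1-V)>0,\qquad |V''|\le CV',\label{slope}\\
V(-\xi)-v_m\le\ds e^{-c\ds\xi},\qquad 1-V(\xi)\le\ds e^{-c\ds\xi}\qquad(\xi\ge0).\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
The mean value theorem gives $\sigma^2=1+O(\ds)$. After one integration, \eqref{VS} reads
\[
U=u_m-\sigma(V-v_m),\qquad \sigma V'=V\big(\ell(V)-p(V)\big),
\]
where $\ell$ is the affine function that agrees with $p$ at $v_m$ and at $1$. For $v_m<V<1$, the error formula for linear interpolation gives
\[
\ell(V)-p(V)=\tfrac12p''(\zeta)(V-v_m)(1-V)\qquad\text{for some }\zeta\in(v_m,1).
\]
This proves existence, uniqueness and the formula for $V'$. Differentiating the equation for $V$ gives $|V''|\le CV'$. Finally, $V'\ge c\ds(V-v_m)$ on $\R_-$ and $V'\ge c\ds(1-V)$ on $\R_+$, and \eqref{tails} follows.
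\end{proof}

\subsection{A Poincar\'e type inequality}
Since $\int V'=\ds$, the formula
\[
\av f:=\frac1{\ds}\int V'f
\]
defines an average over the shock layer. The next lemma is a form of \cite[Lemma 2.9]{KV21}. We prove it by the classical two-point formula for the variance.

\begin{lemma}\label{lem-poin}
For every $f\in H^1(\R)$,
\[
\beta\ds\big(\av{f^2}-\av f^2\big)\le(1+C\ds)\|f_x\|^2 .
\]
\end{lemma}

\begin{proof}
For $x<y$, the Cauchy-Schwarz inequality gives
\[
|f(y)-f(x)|^2\le(V(y)-V(x))\int_x^y\frac{f'(z)^2}{V'(z)}\,dz .
\]
By Fubini's theorem, with $m=V(x)$ and $n=V(y)$,
\begin{align*}
\ds^2\big(\av{f^2}-\av f^2\big)&=\iint_{x<y}|f(y)-f(x)|^2\,V'(x)V'(y)\,dx\,dy\\
&\le\int_\R\frac{f'(z)^2}{V'(z)}\int_{v_m}^{V(z)}\!\!\int_{V(z)}^1(n-m)\,dn\,dm\,dz\\
&=\frac{\ds}2\int_\R\frac{(V-v_m)(1-V)}{V'}\,(f')^2\,dz .
\end{align*}
By \eqref{slope}, the last quotient equals $2/\beta+O(\ds)$.
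\end{proof}

\section{Set-up of the problem, and proof of Theorem \ref{thm:main}}\label{sec-thm}

\subsection{Construction of approximate rarefaction wave}
We smooth the fan by means of the Burgers equation, as in \cite{MN86}, but we start from a transition of finite width. All decay will be measured by
\begin{equation}\label{omega}
\omega(t):=\frac{\dr}{1+\dr t}\le1,\qquad\text{for which}\quad\int_0^\infty\omega^{4/3}\,dt=3\dr^{1/3}.
\end{equation}

\begin{lemma}\label{lem-rare}
The Euler system has a $C^2$ solution $(v^R,u^R)$ on $t\ge0$ which equals $(v_m,u_m)$ for $x\ge0$, equals $(v_-,u_-)$ for $x\le\lambda(v_-)t-1$, and satisfies
\begin{gather}
0\le v^R_x\le Cu^R_x\le C\omega,\qquad \|u^R_x\|_1\le C\dr,\label{r1}\\
|u^R_{xx}|^2\le Cu^R_x,\qquad \|u^R_{xx}\|_1\le C\omega,\label{r2}\\
\big|(v^R,u^R)(t,x)-(v^r,u^r)(x/t)\big|\le C/t .\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
Let $k(z)=30z^2(1+z)^2$ on $[-1,0]$ and $k=0$ elsewhere. Then $k\in C^1$, $\int k=1$ and $(k')^2\le Ck$. Put $d=\lambda(v_m)-\lambda(v_-)\in[0,C\dr]$ and $w_0(z)=\lambda(v_-)+d\int_{-\infty}^zk$. The solution of $w_t+ww_x=0$ with initial value $w_0$ is given, at $x=z+tw_0(z)$, by
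\[
w=w_0(z),\qquad w_x=\frac{d\,k(z)}{1+td\,k(z)},\qquad w_{xx}=\frac{d\,k'(z)}{(1+td\,k(z))^3}.
\]
Hence $0\le w_x\le C\omega$, $\|w_x\|_1=d$ and $w_{xx}^2\le Cw_x$. Like $k$, the function $w_x$ first increases and then decreases, so $\|w_{xx}\|_1=2\max w_x\le C\omega$.

Define $v^R$ by $\lambda(v^R)=w$, and put $u^R=u_m-\int_{v_m}^{v^R}\lambda$. Then $v^R_t=-wv^R_x=u^R_x$ and $u^R_t=w^2v^R_x=-p(v^R)_x$. Both $v^R$ and $u^R$ are smooth functions of $w$, with derivatives between $c$ and $C$. In particular $|u^R_{xx}|\le C(|w_{xx}|+w_x^2)$, and \eqref{r1}, \eqref{r2} follow. The solution takes the stated constant values because $k$ is supported in $[-1,0]$ and $\lambda<0$.

If $z\in[-1,0]$, then $|w-x/t|\le1/t$, and so $|w-\lambda(v^r(x/t))|\le1/t$ by \eqref{fan}. For all other $z$ we have $w=\lambda(v^r(x/t))$. This proves \eqref{r3}.
\end{proof}

\subsection{Local in time solutions}\label{sec-local}
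Fix smooth functions $\underline v>0$ and $\underline u$ that equal $v_\pm$ and $u_\pm$ for $\pm x\ge1$. A solution of \eqref{NS} on $[0,T]$ is called \emph{strong} if $\inf v>0$ and
\[
(v-\underline v,u-\underline u)\in C([0,T];H^1(\R)),\qquad u-\underline u\in L^2(0,T;H^2(\R)).
\]
A global strong solution is one that is strong on every $[0,T]$. The only result that we quote is the standard local theory; see \cite{Sol} and \cite[Proposition 2.2]{MV}.

\begin{proposition}\label{prop-local}
For each $M>0$ there is $T_0>0$ such that every initial value with $\|(v_0-\underline v,u_0-\underline u)\|_{H^1}\le M$ and $v_0\ge1/M$ gives rise to a unique strong solution on $[0,T_0]$.
\end{proposition}

\subsection{Construction of shift}
Put $s(t)=\sigma t+X(t)$. From now on $V$, $U$ and their derivatives are evaluated at $x-s(t)$, also in the average $\av\cdot$. For a strong solution $(v,u)$, set
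\[
\tv=v^R+V-v_m,\qquad \tu=u^R+U-u_m,\qquad \phi=v-\tv,\qquad \psi=u-\tu .
\]
We define the shift by
\begin{equation}\label{shift}
\dot X=\beta\av{\psi-\phi},\qquad X(0)=0 .
\end{equation}
As a function of $(t,X)\in[0,T]\times\R$, the right-hand side is bounded, continuous and Lipschitz in $X$. Indeed, $v,u\in C([0,T];L^\infty)$ and $V',V''\in L^1\cap L^\infty$. So \eqref{shift} has a unique $C^1$ solution for as long as $(v,u)$ exists. It follows that $\phi,\psi\in C([0,T];H^1)$ and $\psi\in L^2(0,T;H^2)$.

\subsection{A priori estimates}
Let $N(t)=\|(\phi,\psi)(t)\|_{H^1}$.

\begin{proposition}\label{prop-main}
There are $\eps,C_0>0$, depending only on $\gamma$, with the following property. If $\ds+\dr\le\eps^2$, and $(v,u)$ is a strong solution with $N\le\eps$ on $[0,T]$, then $v\ge1/2$ and, for $t\le T$,
\begin{equation}\label{apriori}
N(t)^2+\int_0^t\Big(\|\phi_x\|^2+\|\psi_x\|_{H^1}^2+\|\phi_{xt}\|^2+\|\psi_t\|^2\Big)d\tau\le C_0\big(N(0)^2+\dr^{1/3}\big).
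\end{equation}
\end{proposition}

The proof occupies Sections \ref{sec-L2} and \ref{sec-H1}. We first derive the theorem.

\subsection{Global in time estimates}
By Lemmas \ref{lem-shock} and \ref{lem-rare},
\[
\sum_\pm\|(\tv-v_\pm,\tu-u_\pm)(0)\|_{L^2(\R_\pm)}+\|(\tv_x,\tu_x)(0)\|\le C(\sqrt{\ds}+\dr).
\]
So \eqref{data} gives $N(0)\le C(\eps_0+\sqrt{\delta_0})$. We choose $\delta_0\le\eps^2$ and $\eps_0$ so small that $N(0)\le\eps/2$, that $v_0\ge1/2$, and that the right-hand side of \eqref{apriori} is at most $\eps^2/4$.

Let $[0,T^*)$ be the maximal interval of existence. By Proposition \ref{prop-main}, the bound $N\le\eps$ on $[0,T]$ improves itself to $N\le\eps/2$. Since $N$ is continuous, $N\le\eps/2$ on $[0,T^*)$. In particular $v\ge1/2$, and $\dot X$ is bounded by \eqref{shift}. If $T^*$ were finite, $(v-\underline v,u-\underline u)$ would therefore stay bounded in $H^1$, and Proposition \ref{prop-local} would extend the solution beyond $T^*$. Hence $T^*=\infty$, and \eqref{apriori} holds for all $t$. Uniqueness follows from Proposition \ref{prop-local}.

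To prove \eqref{reg}, write
\begin{equation}\label{diff}
(v-v^*,u-u^*)=(\phi,\psi)+(v^R,u^R)-(v^r,u^r)(x/t).
\end{equation}
The difference of the last two terms is Lipschitz and compactly supported in $x$, locally uniformly in $t>0$. Its $x$-derivative is continuous away from the two edges of the fan. By dominated convergence it belongs to $C((0,\infty);H^1)$. Moreover, $u_{xx}-U''=\psi_{xx}+u^R_{xx}$, and $\|u^R_{xx}\|^2\le\|u^R_{xx}\|_\infty\|u^R_{xx}\|_1\le C\omega^{3/2}$ is integrable in time. This proves \eqref{reg}.

\subsection{Time-asymptotic behavior}
The function $g=\|\phi_x\|^2+\|\psi_x\|^2$ has derivative $g'=2\int(\phi_x\phi_{xt}-\psi_{xx}\psi_t)$. By \eqref{apriori}, both $g$ and $g'$ are integrable on $(0,\infty)$, so $g(t)\to0$. Therefore
\[
\|\phi\|_\infty^2+\|\psi\|_\infty^2\le2Ng^{1/2}\to0 .
\]
Together with \eqref{diff}, \eqref{r3} and \eqref{shift}, this gives \eqref{conv} and completes the proof of Theorem \ref{thm:main}. \qed

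\section{Energy estimate for the weighted relative entropy}\label{sec-L2}

In this section and the next, we assume the hypotheses of Proposition \ref{prop-main}, with $\eps$ small. The constants $c,C$ do not depend on $\eps$. We set
\[
W:=u^R_x+V',\qquad D:=\int\big(\psi_x^2+W\phi^2+V'\psi^2\big).
\]
Since $|\phi|,|\psi|\le\eps$, we have $\dot X=O(\eps)$. With Lemmas \ref{lem-shock} and \ref{lem-rare}, this gives
\begin{gather}
v,\ \tv,\ \sigma,\ \dot s=1+O(\eps),\qquad v\ge1/2,\qquad s(t)\ge t/2,\label{near1}\\
0<W\le C\eps^2,\qquad |\tv_x|+|\tu_x|+|\tu_{xx}|^2\le CW.\label{W}
\end{gather}
Also, $\dot X^2\le\beta^2\av{(\psi-\phi)^2}$ by \eqref{shift}. Since $\|V'\|^2+\|V''\|^2\le C\ds$, we obtain
\begin{equation}\label{XD}
\ds\dot X^2+\|\dot XV'\|^2+\|\dot XV''\|^2\le CD .
\end{equation}

\subsection{Wave interaction estimate}
Put $q=p(v)-p(\tv)$ and
\[
B=\frac{u_x}v-\frac{\tu_x}{\tv}=\frac{\psi_x}v+\tu_x\Big(\frac1v-\frac1{\tv}\Big).
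\]
Subtracting from \eqref{NS} the equations of the two waves, we find
\begin{equation}\label{pert}
\begin{cases}
\phi_t-\psi_x=\dot XV',\\
\psi_t+q_x=B_x-\sigma\dot XV'+F,
\end{cases}
\end{equation}
where
\[
F=\Big(\frac{\tu_x}{\tv}-\frac{U'}V-p(\tv)+p(v^R)+p(V)\Big)_x .
\]
In particular, $\phi_t\in L^2(0,T;H^1)$ and $\psi_t\in L^2(0,T;L^2)$. This regularity justifies the computations below, and all identities in time hold almost everywhere.

\begin{lemma}\label{lem-F}
We have $\|F\|_1\le C\omega$ and $\|F\|^2\le C\omega^{4/3}$.
\end{lemma}

\begin{proof}
For $x\ge0$ we have $(v^R,u^R)=(v_m,u_m)$, so $F=0$. For $x\le0$, write
\[
F=\Big(\frac{u^R_x}{\tv}\Big)_x+\Big(\frac{U'}{\tv}-\frac{U'}V\Big)_x+\big(p'(v^R)-p'(\tv)\big)v^R_x+\big(p'(V)-p'(\tv)\big)V'.
\]
Since $|\tv-V|\le\dr$ and $\tv-v^R=V-v_m$, the bounds \eqref{slope} and \eqref{r1} give
\[
|F|\le C\big(|u^R_{xx}|+|u^R_x|^2+u^R_x(V-v_m)+\dr V'\big).
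\]
On $x\le0$ we have $x-s(t)\le-t/2$. So \eqref{slope} and \eqref{tails} yield
\[
\sup_{x\le0}\,(V-v_m+V')+\int_{-\infty}^0V'\,dx\le C\ds e^{-c\ds t}\le\frac C{1+t}.
\]
As $\dr/(1+t)\le\omega$, it follows from \eqref{r1} and \eqref{r2} that $\|F\|_1\le C\omega$ and $\|F\|_\infty\le C\omega^{1/2}$. Hence $\|F\|^2\le C\omega^{3/2}\le C\omega^{4/3}$.
\end{proof}

\subsection{Weight function and relative entropy}
Define
\[
a=1+5\beta(V-1),\qquad \eta=\tfrac12\psi^2+Q(v|\tv),\qquad E=\int a\eta .
\]
Then $a=1+O(\eps)$, $a_x=5\beta V'$ and $a_t=-\dot s\,a_x$.

\begin{lemma}\label{lem-L2}
We have $E'+cD\le C\omega^{4/3}$.
\end{lemma}

\begin{proof}
\noindent$\bullet$ {\bf The entropy identity.}
Direct differentiation gives $Q(v|\tv)_t=-q\phi_t-p(v|\tv)\tv_t$, and $\tv_t=u^R_x-\dot sV'$. Hence, by \eqref{pert},
\[
\eta_t+(q\psi-B\psi)_x=-B\psi_x-(u^R_x-\dot sV')\,p(v|\tv)-\dot XV'(q+\sigma\psi)+\psi F .
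\]
We multiply by $a$ and integrate:
\begin{equation}\label{exact}
\begin{aligned}
E'={}&-\int aB\psi_x-5\beta\int V'B\psi-\int a\,u^R_x\,p(v|\tv)+\int a\psi F\\
&+\int V'\Big[a\dot s\,p(v|\tv)+5\beta(q\psi-\dot s\eta)-a\dot X(q+\sigma\psi)\Big].
\end{aligned}
\end{equation}

\noindent$\bullet$ {\bf Freezing the coefficients.}
By \eqref{W}, both $|\tu_x|\le C\eps\sqrt W$ and $V'\le C\eps\sqrt{V'}$. The first bound gives $B=\psi_x+O(\eps)(|\psi_x|+\sqrt W|\phi|)$. Thus the first two terms on the right of \eqref{exact} add up to $-\|\psi_x\|^2+O(\eps)D$.

By \eqref{taylor} and \eqref{near1}, the third term is $-\frac\beta2\int u^R_x\phi^2+O(\eps)D$, and the square bracket equals
\[
\tfrac\beta2\phi^2-\tfrac{5\beta}2(\phi+\psi)^2-\dot X(\psi-\phi)+O(\eps)\big(\phi^2+\psi^2+\dot X^2\big).
\]
By \eqref{XD}, this remainder contributes $O(\eps)D$. For the source term, Lemma \ref{lem-F} and Young's inequality give
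\[
\Big|\int a\psi F\Big|\le C\|\psi\|_\infty\,\omega\le C\eps^{1/2}\|\psi_x\|^{1/2}\omega\le\eps^2D+C\omega^{4/3}.
\]
Inserting $\dot X=\beta\av{\psi-\phi}$, we arrive at
\begin{equation}\label{frozen}
\begin{aligned}
E'+\|\psi_x\|^2+\frac\beta2\int u^R_x\phi^2&+\beta\ds\Big(\av{\psi-\phi}^2+\big\langle\tfrac52(\phi+\psi)^2-\tfrac12\phi^2\big\rangle\Big)\\
&\le C\eps D+C\omega^{4/3}.
\end{aligned}
\end{equation}

\noindent$\bullet$ {\bf Conclusion.}
Since $2\psi=(\psi-\phi)+(\phi+\psi)$, we have
\[
\av\psi^2\le\tfrac12\av{\psi-\phi}^2+\tfrac12\av{(\phi+\psi)^2}.
\]
Lemma \ref{lem-poin}, applied to $\psi$ and multiplied by $3/4$, therefore implies
\[
\beta\ds\big\langle\tfrac34\psi^2\big\rangle\le\big(\tfrac34+C\eps\big)\|\psi_x\|^2+\beta\ds\Big(\av{\psi-\phi}^2+\tfrac12\av{(\phi+\psi)^2}\Big).
\]
Adding this to \eqref{frozen} gives
\[
E'+\frac14\|\psi_x\|^2+\frac\beta2\int u^R_x\phi^2+\beta\int V'\Big[\tfrac34\psi^2-\tfrac12\phi^2+2(\phi+\psi)^2\Big]\le C\eps D+C\omega^{4/3}.
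\]
By \eqref{form}, the quadratic form in the bracket is positive definite. So the left-hand side is at least $E'+cD$, and the term $C\eps D$ is absorbed when $\eps$ is small.
\end{proof}

\section{Proof of Proposition \ref{prop-main}}\label{sec-H1}

\subsection{Estimate for the derivatives}
Set
\[
H=\|\phi_x\|^2+\tfrac12\|\psi_x\|^2-\int\psi\phi_x,\qquad D_1=\|\phi_x\|^2+\|\psi_{xx}\|^2 .
\]

\begin{lemma}\label{lem-H1}
We have
\[
H'+\tfrac12D_1\le C(D+\omega^{4/3}),\qquad \|\phi_{xt}\|^2+\|\psi_t\|^2\le C(D+D_1+\omega^{4/3}).
\]
\end{lemma}

\begin{proof}
We rewrite \eqref{pert} as
\begin{equation}\label{linear}
\phi_t=\psi_x+\dot XV',\qquad \psi_t=\phi_x+\psi_{xx}+R,
\end{equation}
with $R=-(q+\phi)_x+(B-\psi_x)_x-\sigma\dot XV'+F$. Here
\begin{align*}
(q+\phi)_x&=(p'(v)+1)\phi_x+\big(p'(v)-p'(\tv)\big)\tv_x,\\
(B-\psi_x)_x&=\Big(\frac1v-1\Big)\psi_{xx}-\frac{(\phi_x+\tv_x)\psi_x+\tu_x\phi_x}{v^2}\\
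&\qquad+\tu_{xx}\Big(\frac1v-\frac1{\tv}\Big)-\tu_x\tv_x\Big(\frac1{v^2}-\frac1{\tv^2}\Big).
\end{align*}
By \eqref{near1} and \eqref{W},
\[
|R|\le C\Big(\eps|\phi_x|+\eps|\psi_{xx}|+|\phi_x\psi_x|+|\psi_x|+\sqrt W|\phi|+|\dot X|V'+|F|\Big).
\]
Moreover, $\|\phi_x\psi_x\|^2\le\eps^2\|\psi_x\|_\infty^2\le\eps^2(D+D_1)$. With \eqref{XD} and Lemma \ref{lem-F}, this gives
\begin{equation}\label{R}
\|R\|^2\le C\big(\eps^2D_1+D+\omega^{4/3}\big).
\end{equation}
The bounds on $\phi_{xt}$ and $\psi_t$ follow from \eqref{linear}, \eqref{R} and \eqref{XD}.

Next, we integrate by parts and use \eqref{linear}:
\begin{align*}
H'&=2\int\phi_x\phi_{xt}-\int(\phi_x+\psi_{xx})\psi_t+\int\psi_x\phi_t\\
&=-D_1+\|\psi_x\|^2-\int(\phi_x+\psi_{xx})R+\dot X\int(2V''\phi_x+V'\psi_x).
\end{align*}
By Young's inequality and \eqref{XD}, the last two terms add up to at most $\frac14D_1+C\|R\|^2+CD$. We conclude by \eqref{R}, since $\eps$ is small.
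\end{proof}

\subsection{End of the proof}
By Lemmas \ref{lem-L2} and \ref{lem-H1}, there is $\kappa\in(0,1/4]$, depending only on $\gamma$, such that
\begin{equation}\label{lyap}
\frac d{dt}(E+\kappa H)+c(D+D_1)\le C\omega^{4/3}.
\end{equation}
By \eqref{taylor},
\[
\tfrac14\|(\phi,\psi)\|^2\le E\le\|(\phi,\psi)\|^2,
\]
while $|\int\psi\phi_x|\le\frac12\|\psi\|^2+\frac12\|\phi_x\|^2$. Hence $cN^2\le E+\kappa H\le CN^2$. Integrating \eqref{lyap} and using \eqref{omega}, we obtain
\[
N(t)^2+\int_0^t(D+D_1)\,d\tau\le C\big(N(0)^2+\dr^{1/3}\big).
\]
Together with the second bound of Lemma \ref{lem-H1}, this is \eqref{apriori}. The bound $v\ge1/2$ is contained in \eqref{near1}. \qed

\end{document}
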